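# The exact maximum treedepth of $P_t$-free graphs of given treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph $G$ with no induced path on $t$ vertices satisfies $\operatorname{td}(G)\le\binom{\operatorname{tw}(G)+r}{r}$, where $r=\lfloor (t-1)/2\rfloor$. The bound is attained for every $t\ge 3$ and every value of the treewidth. This removes the factor $2$ from a theorem of Hodor, Illingworth and Mazur, as they conjectured, and extends that theorem from 2-treedepth to treewidth. We also determine, for every fixed $k\ge2$, the order of magnitude of the longest induced path forced by an $n$-vertex path in a graph of treewidth $k$.

## 1. Introduction

Graphs are finite and simple. A graph is *$P_t$-free* if it has no induced path on $t$ vertices. We write $\operatorname{tw}$ for treewidth.

The *treedepth* $\operatorname{td}(G)$ is $0$ for the null graph, is the maximum over the components if $G$ is disconnected, and is $1+\min_v \operatorname{td}(G-v)$ if $G$ is connected. The *2-treedepth* $\operatorname{td}_2(G)$, introduced in [11], is defined in the same way with blocks in place of components. Rambaud [12] extended these parameters to a hierarchy satisfying

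$$\operatorname{td}(G)\ge \operatorname{td}_2(G)\ge \operatorname{td}_3(G)\ge\dots\ge \operatorname{tw}(G)+1. \tag{1}$$

Following Hodor, Illingworth and Mazur [9], let $g(k,t)$ be the maximum treedepth of a $P_t$-free graph with $\operatorname{td}_2\le k$. Let $h(k,t)$ be the maximum treedepth of a $P_t$-free graph with $\operatorname{tw}\le k$. Put $r=\lfloor (t-1)/2\rfloor$.

### Previous results

The main theorem of [9], together with the construction given there, states that

$$\binom{k+r-1}{r}\le g(k,t)<2\binom{k+r-1}{r}.$$

The authors showed that the lower bound is exact for $t\le5$ and conjectured that it is always exact.

For treewidth, even the exponent of $k$ was open. Bonamy et al. [1, Lemma 29] proved $h(k,t)\le (k+1)^{t-1}$. Combining their argument with the weak colouring bound of Grohe et al. [6], as in [9], gives the upper bound in

$$\binom{k+r}{r}\le h(k,t)\le\binom{k+t-1}{t-1}.$$

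The same argument allows $t-2$ in place of $t-1$, but the two exponents still differ by a factor of about two. In [9, Section 8] the authors ask for the growth rate of $h(k,t)$, and raise the same question for $\operatorname{td}_3,\operatorname{td}_4,\dots$. For the larger parameter pathwidth, Chudnovsky, Codsi, Krnc and Milanič [2] recently proved $\operatorname{td}(G)\le (t-1)\operatorname{pw}(G)$ for $P_t$-free graphs with an edge.

### New results

**Theorem 1.** *Let $t\ge2$ and $r=\lfloor (t-1)/2\rfloor$. Every nonnull $P_t$-free graph $G$ satisfies*

$$\operatorname{td}(G)\le\binom{\operatorname{tw}(G)+r}{r}.$$

This improves the main theorem of [9] in both its hypothesis and its conclusion. It proves the conjecture and answers the questions above exactly.

**Corollary 2.** *For all $t\ge 2$ and $k\ge1$,*

$$g(k,t)=\binom{k+r-1}{r}\qquad\text{and}\qquad h(k,t)=\binom{k+r}{r}.$$

*More generally, for every $j\ge2$, the maximum treedepth of a $P_t$-free graph with $\operatorname{td}_j\le k$ is $\binom{k+r-1}{r}$.*

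We also settle the remaining problem of [9, Section 8]. Let $f_k(n)$ be the largest integer such that every graph of treewidth at most $k$ containing an $n$-vertex path has an induced path on $f_k(n)$ vertices. The known bounds, as recorded in [9], are

$$f_k(n)=\Omega\big((\log n)^{1/k}\big)\qquad\text{and}\qquad f_k(n)=O\big((\log n)^{1/\lfloor k/2\rfloor}\big).$$

The first is due to Hilaire and Raymond [8], and the second to Esperet, Lemoine and Maffray [5]. It is known that $f_2(n)=\Theta(\log n)$, and [9] asks for the growth rate when $k\ge3$.

**Theorem 3.** *For every fixed $j\ge1$,*

$$f_{2j}(n)=\Theta\big((\log n)^{1/j}\big)\qquad\text{and}\qquad f_{2j+1}(n)=\Theta\Big(\Big(\frac{\log n}{\log\log n}\Big)^{1/j}\Big).$$

### Method and credit

The proof in [9] uses a Pascal-type recursion for treedepth relative to a set of vertices, a notion from [10]. The recursion passes to a set of cut-vertices and loses an additive $1$ at each step.

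We use treedepth relative to a *family of connected sets*, and pass to the family of all connected sets that are still expensive to eliminate. This step loses nothing and needs no cut-vertices. The base case becomes nontrivial and is treated in Lemma 7.

We extend induced paths as in Gyárfás' path argument [7]. We lower the width by restricting a tree-decomposition to a subtree, a device also used in [12]. The proof of Theorem 3 is separate, and its sources are credited in Section 5.

## 2. Treedepth relative to a family

A set $X\subseteq V(G)$ is *connected* if it is nonempty and $G[X]$ is connected. We identify components with their vertex sets. Two sets are *anticomplete* if they are disjoint and no edge joins them. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.

Let $(T,(B_x)_{x\in V(T)})$ be a tree-decomposition of $G$, where empty bags are allowed. For $X\subseteq V(G)$, let $T_X$ be the set of nodes whose bags meet $X$. Subtrees are nonempty and are identified with their node sets. We use three standard facts (see [3, Chapter 12]).

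* **(T1)** If $X$ is connected, then $T_X$ is a subtree. If $X$ and $Y$ are not anticomplete, then $T_X\cap T_Y\neq\emptyset$.
* **(T2)** Pairwise intersecting subtrees have a common node, and their intersection is a subtree.
* **(T3)** Let $xy\in E(T)$. If $X$ is connected and $T_X$ meets both components of $T-xy$, then $X$ meets $B_x\cap B_y$.

A *pair* $(G,\mathcal F)$ consists of a graph $G$ and a family $\mathcal F$ of connected sets of $G$. For $U\subseteq V(G)$, we write $(G[U],\mathcal F)$ for the pair consisting of $G[U]$ and those members of $\mathcal F$ that are contained in $U$.

**Depth.** Define

$$\operatorname{td}(G,\mathcal F)=\begin{cases}0&\text{if }\mathcal F=\emptyset,\\ \max_C\ \operatorname{td}(G[C],\mathcal F)&\text{if }\mathcal F\ne\emptyset\text{ and }G\text{ is disconnected},\\ 1+\min_v\ \operatorname{td}(G-v,\mathcal F)&\text{if }\mathcal F\ne\emptyset\text{ and }G\text{ is connected},\end{cases}$$

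where $C$ ranges over the components of $G$. If $\mathcal F$ consists of all singletons, this is $\operatorname{td}(G)$. If a set $X$ meets every member of $\mathcal F$, then deleting its vertices one at a time shows that

$$\operatorname{td}(G,\mathcal F)\le |X|. \tag{2}$$

**Links.** Let $F,F'\in\mathcal F$ be anticomplete. A *link* between $F$ and $F'$ is an induced path $p_1\dots p_m$ in $G-(F\cup F')$, with $m\ge1$, such that

* $p_1$ has a neighbour in $F$, and no other vertex of the path does;
* $p_m$ has a neighbour in $F'$, and no other vertex of the path does.

A link of $(G,\mathcal F)$ is a link between some two anticomplete members of $\mathcal F$. Every link of $(G[U],\mathcal F)$ is a link of $(G,\mathcal F)$. If $W$ is a connected set containing anticomplete members $F$ and $F'$, then the interior of a shortest $F$–$F'$ path in $G[W]$ is a link.

**Width.** For an integer $w\ge0$, the pair $(G,\mathcal F)$ is *$w$-narrow* if there are a tree-decomposition $(T,(B_x))$ of $G$ and a subtree $R$ of $T$ such that

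* $|B_x|\le w$ for every $x\in R$;
* $T_F\cap R\ne\emptyset$ for every $F\in\mathcal F$.

We call $(T,(B_x),R)$ a *witness*. Bags outside $R$ may have any size. If $(G,\mathcal F)$ is $w$-narrow, then so is every $(G[U],\mathcal F)$, by intersecting all bags with $U$. A $0$-narrow pair has $\mathcal F=\emptyset$.

We prove the following strengthening of Theorem 1.

**Theorem 4.** *Let $w\ge0$ and $r\ge1$. If $(G,\mathcal F)$ is $w$-narrow and all its links have at most $2r-1$ vertices, then*

$$\operatorname{td}(G,\mathcal F)\le\binom{w+r-1}{r}.$$

*Proof of Theorem 1 from Theorem 4.* If $t=2$, then $G$ is edgeless and $\operatorname{td}(G)=1$. Otherwise $r\ge1$. Let $\mathcal F$ be the family of all singletons. An optimal tree-decomposition, with $R=T$, shows that $(G,\mathcal F)$ is $(\operatorname{tw}(G)+1)$-narrow. A link on $m$ vertices is the interior of an induced path on $m+2$ vertices, so $m\le t-3\le 2r-1$. Now apply Theorem 4. ∎

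We need two simple tools. The first lowers the width.

**Lemma 5.** *Let $(T,(B_x),R)$ witness that $(G,\mathcal F)$ is $w$-narrow, where $w\ge1$. Let $U\subseteq V(G)$, and let $A$ be a connected set disjoint from $U$. Suppose that $T_A$ meets $R$, and that $T_A$ meets $T_F$ for every $F\in\mathcal F$ with $F\subseteq U$. Then $(G[U],\mathcal F)$ is $(w-1)$-narrow.*

*Proof.* Use the tree-decomposition $(T,(B_x\cap U))$ of $G[U]$ and the subtree $R'=R\cap T_A$. For $x\in R'$, the bag $B_x$ has at most $w$ vertices and contains a vertex of $A$. Hence $|B_x\cap U|\le w-1$.

If $F\in\mathcal F$ and $F\subseteq U$, then $T_F$ is the same in both decompositions. The subtrees $R$, $T_A$ and $T_F$ pairwise intersect, so $T_F$ meets $R'$ by (T2). ∎

The second splits an elimination into two phases.

**Lemma 6.** *Let $(G,\mathcal F)$ be a pair and let $b\ge0$. Let $\mathcal D$ be the family of all connected sets $D$ with $\operatorname{td}(G[D],\mathcal F)>b$. Then*

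$$\operatorname{td}(G,\mathcal F)\le \operatorname{td}(G,\mathcal D)+b.$$

*Proof.* We use induction on $|V(G)|$, the null graph being trivial. The family defined in the same way from $(G[U],\mathcal F)$ consists exactly of the members of $\mathcal D$ contained in $U$. So if $G$ is disconnected, we apply induction to its components.

Let $G$ be connected. If $\mathcal D=\emptyset$, then $V(G)\notin\mathcal D$, and so $\operatorname{td}(G,\mathcal F)\le b$. Otherwise, choose $v$ with $\operatorname{td}(G,\mathcal D)=1+\operatorname{td}(G-v,\mathcal D)$. Then

$$\operatorname{td}(G,\mathcal F)\le 1+\operatorname{td}(G-v,\mathcal F)\le 1+\operatorname{td}(G-v,\mathcal D)+b=\operatorname{td}(G,\mathcal D)+b.\qquad∎$$

## 3. Proof of Theorem 4

We begin with the case $r=1$.

**Lemma 7.** *If $(G,\mathcal F)$ is $w$-narrow and none of its links has more than one vertex, then $\operatorname{td}(G,\mathcal F)\le w$.*

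*Proof.* We use induction on $w$. We may assume that $G$ is connected and $\mathcal F\ne\emptyset$, so $w\ge1$. Fix a witness $(T,(B_x),R)$.

Suppose first that the subtrees $T_F$, for $F\in\mathcal F$, pairwise intersect. Each of them also meets $R$. By (T2), some bag $B_x$ with $x\in R$ meets every member of $\mathcal F$, and we are done by (2).

Otherwise there are $F,F'\in\mathcal F$ and an edge $xy$ of $T$ such that $T_F$ and $T_{F'}$ lie in different components of $T-xy$. The subtree $R$ meets both $T_F$ and $T_{F'}$, so $x,y\in R$. Put $K=B_x\cap B_y$. Neither $T_F$ nor $T_{F'}$ contains both $x$ and $y$, so $F$ and $F'$ are disjoint from $K$. By (T3), they lie in different components of $G-K$.

Let $C_1,\dots,C_s$ be the components of $G-K$ that contain a member of $\mathcal F$. Thus $s\ge2$. Put $N_i=N(C_i)\subseteq K$.

**Claim 1.** *Let $i\ne j$, let $F\in\mathcal F$ be contained in $C_i$, and let $W$ be a connected set containing $C_i\cup C_j$. Then some vertex of $W\cap N_i\cap N_j$ has a neighbour in $F$.*

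Choose $F'\in\mathcal F$ contained in $C_j$. The sets $F$ and $F'$ are anticomplete. The interior of a shortest $F$–$F'$ path in $G[W]$ is a link, so it is a single vertex. This vertex has neighbours in two different components of $G-K$. It therefore lies in $K$, and hence in $N_i\cap N_j$. This proves Claim 1.

**Claim 2.** *Some vertex $c$ belongs to all of $N_1,\dots,N_s$.*

Choose $j\ne1$ minimising $|N_1\cap N_j|$. By Claim 1 with $W=V(G)$, there is a vertex $c\in N_1\cap N_j$.

Suppose that $c\notin N_l$ for some $l$. Then $l\notin\{1,j\}$. Since $|N_1\cap N_l|\ge|N_1\cap N_j|$ and $c$ lies only in the second of these sets, there is a vertex $c'\in (N_1\cap N_l)\setminus N_j$. The set

$$W=C_j\cup\{c\}\cup C_1\cup\{c'\}\cup C_l$$

is connected. Its only vertices in $K$ are $c$ and $c'$, and neither lies in $N_j\cap N_l$. This contradicts Claim 1 and proves Claim 2.

We now show that $T_{\{c\}}$ meets $T_F$ for every $F\in\mathcal F$. If $F$ meets $K$, then both subtrees contain $x$. Otherwise $F\subseteq C_i$ for some $i$. Choose any $j\ne i$ and apply Claim 1 with $W=C_i\cup\{c\}\cup C_j$. It shows that $c$ has a neighbour in $F$, so the two subtrees meet by (T1).

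Also $x\in T_{\{c\}}\cap R$. By Lemma 5 with $A=\{c\}$, the pair $(G-c,\mathcal F)$ is $(w-1)$-narrow. By induction,

$$\operatorname{td}(G,\mathcal F)\le1+\operatorname{td}(G-c,\mathcal F)\le w.\qquad∎$$

*Proof of Theorem 4.* We use induction on $w+r$. If $w=0$, then $\mathcal F=\emptyset$ and both sides are $0$. The case $r=1$ is Lemma 7. So let $w\ge1$ and $r\ge2$, and fix a witness $(T,(B_x),R)$. Put

$$b=\binom{w+r-2}{r},\qquad \mathcal D=\{D\subseteq V(G): D\text{ is connected and }\operatorname{td}(G[D],\mathcal F)>b\}.$$

The induction hypothesis for $(w-1,r)$ gives:

$$\text{for every }D\in\mathcal D,\text{ the pair }(G[D],\mathcal F)\text{ is not }(w-1)\text{-narrow}. \tag{3}$$

Since $b\ge0$, every $D\in\mathcal D$ contains a member of $\mathcal F$, so $T_D$ meets $R$. Hence $(G,\mathcal D)$ is $w$-narrow, with the same witness.

**Claim.** *Every link of $(G,\mathcal D)$ has at most $2r-3$ vertices.*

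Let $P=p_1\dots p_m$ be a link between anticomplete sets $D,D'\in\mathcal D$. The set $A=V(P)\cup D'$ is connected and disjoint from $D$. The subtree $T_A$ meets $R$, because $T_{D'}$ does.

Suppose that $p_1$ has a neighbour in every member of $\mathcal F$ contained in $D$. Then, by (T1), Lemma 5 applies with $U=D$, contradicting (3). So some $F\in\mathcal F$ with $F\subseteq D$ contains no neighbour of $p_1$.

Take a shortest path from $p_1$ to $F$ in the connected graph $G[D\cup\{p_1\}]$. It has the form

$$p_1\,q_1\dots q_a\,u,\qquad\text{with } u\in F\text{ and }a\ge1.$$

By symmetry, there are $F'\in\mathcal F$ with $F'\subseteq D'$ and a shortest path $p_m\,q'_1\dots q'_{a'}\,u'$ from $p_m$ to $F'$ in $G[D'\cup\{p_m\}]$, with $a'\ge1$. Consider the path

$$P^+=q_a\dots q_1\,p_1\dots p_m\,q'_1\dots q'_{a'}.$$

The sets $D$ and $D'$ are anticomplete. The only vertex of $P$ with a neighbour in $D$ is $p_1$, and the only one with a neighbour in $D'$ is $p_m$. Since both added paths are shortest, it follows that

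* $P^+$ is induced and disjoint from $F\cup F'$;
* $q_a$ is the only vertex of $P^+$ with a neighbour in $F$;
* $q'_{a'}$ is the only vertex of $P^+$ with a neighbour in $F'$.

Thus $P^+$ is a link between the anticomplete sets $F,F'\in\mathcal F$. Therefore $m+2\le |V(P^+)|\le 2r-1$, which proves the claim.

The induction hypothesis for $(w,r-1)$ now applies to $(G,\mathcal D)$. With Lemma 6, it gives

$$\operatorname{td}(G,\mathcal F)\le \operatorname{td}(G,\mathcal D)+b\le\binom{w+r-2}{r-1}+\binom{w+r-2}{r}=\binom{w+r-1}{r}.\qquad∎$$

**Remark.** If $\mathcal F$ consists of the singletons of a set $S\subseteq V(G)$, then $\operatorname{td}(G,\mathcal F)$ is the relative treedepth $\operatorname{td}(G,S)$ used in [9, 10]. So for $r\ge1$, Theorem 4 gives $\operatorname{td}(G,S)\le\binom{\operatorname{tw}(G)+r}{r}$ whenever every induced path with both ends in $S$ has at most $2r+1$ vertices. This also sharpens the relative form of the main theorem proved in [9, Section 4].

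## 4. Tightness

The extremal graphs are those of [9, Section 6], which are adapted from [6]. We include the short verification for completeness. Let $\lambda(G)$ be the maximum number of vertices of an induced path in $G$.

**Lemma 8.** *Let $G$ be obtained from a graph $H$ by adding pairwise anticomplete copies of a graph $J$, where each copy is joined completely to some clique of $H$ and has no other neighbours in $H$. Then $\lambda(G)\le\max\{\lambda(H)+2,\lambda(J)\}$.*

*Proof.* An induced path that avoids $H$ lies in one copy of $J$. Let $P$ be an induced path that meets $H$. Suppose that an internal vertex $u$ of $P$ lies in a copy $J'$, joined to the clique $K$. Then $P$ contains some $x\in K$. As $P$ is induced, $x$ is one of the two neighbours of $u$ on $P$. The other lies in $V(J')\cup K$, so it is adjacent to $x$, a contradiction. Hence only the ends of $P$ can lie outside $H$. ∎

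For nonnull graphs $H$ and $J$, let $H\circ J$ be obtained from $H$ by adding, for each $v\in V(H)$, a new copy $J_v$ of $J$ joined completely to $v$. Then

$$\operatorname{td}(H\circ J)\ge \operatorname{td}(H)+\operatorname{td}(J). \tag{4}$$

To see this, use induction on $|V(H)|$ and the monotonicity of treedepth under subgraphs. We may assume that $H$ is connected. If $H=K_1$, then deleting any vertex of $H\circ J$ leaves a graph containing a copy of $J$. Otherwise, deleting a vertex of $\{v\}\cup V(J_v)$ leaves a graph containing $(H-v)\circ J$. By induction, this has treedepth at least $\operatorname{td}(H)-1+\operatorname{td}(J)$. In both cases (4) follows.

*Proof of Corollary 2.* The upper bounds follow from Theorem 1 and (1). For $t=2$, the graph $K_1$ gives equality.

For $r,k\ge1$, define $G_{1,k}=K_k$ and $G_{r,1}=K_1$, and let

$$G_{r,k}=G_{r-1,k}\circ G_{r,k-1}\qquad\text{for } r,k\ge2.$$

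These graphs are connected, and three properties follow by induction on $r+k$.

* By Lemma 8, $\lambda(G_{r,k})\le 2r$.
* By (4) and Pascal's rule, $\operatorname{td}(G_{r,k})\ge\binom{k+r-1}{r}$.
* We have $\operatorname{td}_2(G_{r,k})\le k$. Indeed, for $r,k\ge2$, each block is a block of $G_{r-1,k}$ or a copy of $G_{r,k-1}$ with one universal vertex added.

For $r=\lfloor(t-1)/2\rfloor$ we have $2r<t$, so $G_{r,k}$ is $P_t$-free. By (1), $\operatorname{td}_j(G_{r,k})\le k$ for all $j\ge2$, and $\operatorname{tw}(G_{r,k+1})\le k$. This gives all the lower bounds. ∎

## 5. Long induced paths in graphs of bounded treewidth

A graph is *traceable* if it has a Hamiltonian path. Let $n_k(\ell)$ be the supremum of the orders of traceable graphs $G$ with $\operatorname{tw}(G)\le k$ and $\lambda(G)\le\ell$. Then $n_0(\ell)=1$ and $n_1(\ell)=\ell$. Restricting a graph to the vertices of a path shows that

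$$f_k(n)=\min\{\ell: n_k(\ell)\ge n\}. \tag{5}$$

We use three standard facts about treewidth. It is minor-monotone. Adding a universal vertex increases it by exactly one. A graph obtained by gluing two graphs along a clique has treewidth equal to the larger of their treewidths.

The next lemma uses nested intervals of a Hamiltonian path, in the spirit of the ordered-graph approach of Duron, Esperet and Raymond [4]. The two sides of an interval together lower the treewidth by two.

**Lemma 9.** *For $k,\ell\ge2$, we have $n_k(\ell)+2\le (n_{k-2}(\ell)+2)^{2\ell}$. In particular, $n_k(\ell)$ is finite.*

*Proof.* By induction on $k$, we may assume that $n_{k-2}(\ell)$ is finite. Put $M=n_{k-2}(\ell)+2$ and $s=2\ell-2$. Since $M^s+3\le M^{2\ell}$, it suffices to prove $n_k(\ell)\le M^s+1$.

Suppose that $G$ has a Hamiltonian path $1,2,\dots,n$ with $n\ge M^s+2$, and that $\operatorname{tw}(G)\le k$ and $\lambda(G)\le\ell$. We construct integer intervals

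$$[2,M^s+1]=I_0\supset I_1\supset\dots\supset I_s,\qquad I_i=[a_i,b_i],\qquad |I_i|=M^{s-i},$$

such that $I_{i+1}$ is anticomplete to at least one of $X_i=[1,a_i-1]$ and $Y_i=[b_i+1,n]$.

Given $I_i$ with $i<s$, split it into $M$ consecutive intervals $Z_1,\dots,Z_M$ of equal size. Suppose that each of them has a neighbour in $X_i$ and a neighbour in $Y_i$. Contract each of the connected sets

$$X_i\cup Z_1,\quad Z_2,\ \dots,\ Z_M,\quad Y_i$$

to a vertex. The first and last of these vertices are universal in the resulting minor. So the graph $J$ induced by the other $M-1$ vertices has treewidth at most $k-2$, and it is traceable.

Moreover $\lambda(J)\le\ell$. Indeed, an induced path of $J$ corresponds to a sequence of disjoint connected sets of $G$ in which exactly the consecutive sets are joined by edges. Within their union, a shortest path from the first set to the last is induced and meets every set.

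Hence $M-1\le n_{k-2}(\ell)$, a contradiction. So one of $Z_1,\dots,Z_M$ can be chosen as $I_{i+1}$.

Let $I_s=\{z\}$. By symmetry, we may assume that $I_{i+1}$ is anticomplete to $X_i$ for at least $s/2=\ell-1$ indices $i$. Let $P$ be a shortest path from $1$ to $z$ in the subgraph induced by $[1,z]$.

For each such index $i$, the first vertex of $P$ outside $X_i$ has a neighbour in $X_i$. It therefore lies outside $[a_{i+1},z]\subseteq I_{i+1}$, and so it lies in $[a_i,a_{i+1}-1]$. These intervals are pairwise disjoint and contain neither $1$ nor $z$. Thus $P$ is an induced path on at least $\ell+1$ vertices, a contradiction. ∎

The matching construction follows the edge-substitution idea of Esperet, Lemoine and Maffray [5]. Their results already give the upper bound in Theorem 3 for even treewidth. They also constructed planar examples whose induced paths have order $O(\log n/\log\log n)$.

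**Lemma 10.** *For $k,\ell\ge2$ and $s\ge1$, we have $n_k(\ell+2s)\ge (n_{k-2}(\ell)+1)^s$.*

*Proof.* Let $J$ be a traceable graph on $m=n_{k-2}(\ell)$ vertices with $\operatorname{tw}(J)\le k-2$ and $\lambda(J)\le\ell$. Start with $H_0=Q_0=K_2$.

Given $H_i$ with a Hamiltonian path $Q_i$, form $H_{i+1}$ by adding, for each edge $xy$ of $Q_i$, a new copy of $J$ joined completely to $\{x,y\}$. Rerouting each edge of $Q_i$ through its copy gives a Hamiltonian path $Q_{i+1}$ of $H_{i+1}$.

The path $Q_s$ has $(m+1)^s$ edges. Each step glues on graphs of treewidth at most $k$ along edges, so $\operatorname{tw}(H_s)\le k$. By Lemma 8, $\lambda(H_s)\le\ell+2s$. ∎

*Proof of Theorem 3.* Write $k=2j+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $n_\varepsilon(\ell)=\ell^\varepsilon$. Apply Lemma 9 $j$ times, and apply Lemma 10 $j$ times with $s$ fixed at $\ell$. For all $\ell\ge2$, this gives

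$$\log n_k(\ell)\le(2\ell)^j\log(\ell^\varepsilon+2)\qquad\text{and}\qquad \log n_k\big((2j+1)\ell\big)\ge \ell^j\log(\ell^\varepsilon+1).$$

The function $n_k$ is nondecreasing. So $\log n_k(\ell)$ is $\Theta(\ell^j)$ when $k=2j$, and $\Theta(\ell^j\log\ell)$ when $k=2j+1$. The theorem follows by inverting these estimates using (5). ∎
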